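\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{mydef}{Definition}
\newtheorem{theorem}[mydef]{Theorem}
\newtheorem{lemma}[mydef]{Lemma}
\newtheorem{proposition}[mydef]{Proposition}
\newtheorem{corollary}[mydef]{Corollary}
\newtheorem{question}[mydef]{Question}
\theoremstyle{remark}
\newtheorem{claim}[mydef]{Claim}

\newcommand{\w}{\omega}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
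\newcommand{\covM}{\mathsf{cov}(\mathcal{M})}
\newcommand{\cof}{\mathsf{cof}}
\newcommand{\rest}{{\upharpoonright}}

\title[Sacks indestructible mad families]{Perfect sequential compactness and Sacks indestructible mad families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mad family, Sacks forcing, sequential compactness, base matrix, splitting number, bounding number.}
\subjclass[2020]{03E05, 03E17, 54A20, 54D30}

\begin{document}

\begin{abstract}
We construct a Sacks indestructible mad family under each of the assumptions $\fs\leq\fb$ and $\fs<\aleph_\w$. More generally, we show that such a family exists unless there is an inner model with a measurable cardinal. This answers a question of Hru\v{s}\'ak up to large cardinals. The Franklin spaces of these families satisfy a version of sequential compactness for functions on the binary tree. The main new tool is a base matrix theorem for perfect sets, proved in $\mathsf{ZFC}$.
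\end{abstract}

\maketitle

\section{Introduction}

Sequential compactness can be strengthened by asking for convergent subsequences that retain some structure of the index set. Kubi\'s and Szeptycki \cite{KS} did this for functions defined on $[\w]^n$, obtaining what are now called $n$-sequentially compact spaces. Corral, Guzm\'an and L\'opez-Callejas \cite{CGL} distinguished these classes under $\fs=\fb$. Their examples are Franklin spaces $\cF(\cA)$ of almost disjoint families, built with a technique of Shelah.

Those families cannot be maximal, because the Franklin space of a mad family is never $2$-sequentially compact \cite{KS}. Maximality is no longer an obvious obstruction if the index set is the binary tree.

\begin{mydef}
A space $X$ is \emph{perfectly sequentially compact} if for every $f:2^{<\w}\to X$ there is an order isomorphic copy $C\subseteq 2^{<\w}$ of $2^{<\w}$ such that $f\rest C$ extends continuously to the compactification of $C$ by its branches.
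\end{mydef}

Compact metric spaces have this property by a fusion argument. For the Franklin space of a mad family $\cA$, it says exactly that $\cA$ is \emph{Sacks indestructible}, that is, $\cA$ is still maximal after adding a Sacks real (Proposition \ref{franklin}). We are thus led to a well known problem.

\begin{question}[Hru\v{s}\'ak \cite{H}; see also \cite{BGHR}]\label{problem}
Is there a Sacks indestructible mad family in $\mathsf{ZFC}$?
\end{question}

A mad family that survives some forcing adding a real also survives Sacks forcing. So the question is whether there must be a mad family that can survive the addition of a new real at all. The answer is known to be positive under each of $\fa<\fc$, $\fb=\fc$ and $\covM=\fc$ (see \cite{H,BY}). Recently, Pelayo-G\'omez \cite{P} obtained from $\mathfrak{d}=\w_1$ a mad family that survives every $\w^\w$-bounding forcing. To our knowledge, Question \ref{problem} was open even for $\fc=\w_2$.

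Consider the following hypothesis, which is vacuous when $\fs<\aleph_\w$:
\begin{itemize}
\item[$(\mathsf{H})$] for every singular cardinal $\mu<\fs$ of countable cofinality, $\cof([\mu]^\w)=\mu^+$ and $\square_\mu$ holds.
\end{itemize}
An ideal on $\w$ is called Sacks indestructible if it generates a tall ideal in the Sacks extension. Our main result is the following.

\begin{theorem}\label{main}
Assume $\fs\leq\fb$, or $\fs\leq\covM$, or $(\mathsf{H})$. Then there is a Sacks indestructible mad family. In fact, every Sacks indestructible ideal contains one.
\end{theorem}

If there is no inner model with a measurable cardinal, then $(\mathsf{H})$ is a standard consequence of the covering lemma of Dodd and Jensen \cite{DJ}. Hence:

\begin{corollary}
If $\fc\leq\aleph_\w$, or if there is no inner model with a measurable cardinal, then there is a Sacks indestructible mad family. Equivalently, there is a mad family whose Franklin space is perfectly sequentially compact.
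\end{corollary}

This is not a full solution in $\mathsf{ZFC}$. It brings Question \ref{problem} to the point where Shelah \cite{Sh} brought the problem of completely separable mad families: a negative answer would require large cardinals.

Our starting point is the technique of \cite{Sh}, as developed in \cite{RS,MRS} and used in \cite{CGL}. There, each member of the family is attached to a node of a tree of partitions of $\w$. Raghavan and Stepr\={a}ns \cite{RS} obtained weakly tight families from $\fs\leq\fb$ in this way, and the idea that the technique should apply to Sacks indestructibility goes back to their paper. The difficulty is that a copy of $2^{<\w}$ has to be attached to a perfect set of nodes, and perfect sets overlap. We control the overlaps with a $\mathsf{ZFC}$ result (Theorem \ref{matrix}) that strengthens Simon's theorem \cite{Si} that Sacks forcing collapses $\fc$ to $\fb$. It allows each new perfect set to meet fewer than $\fb$ earlier ones. A single node may still lie in $\fb$ of them. We deal with this in two different ways, in Sections \ref{sectionsb} and \ref{sectionbs}.

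\section{Preliminaries}\label{prelim}

Our notation for cardinal invariants is that of \cite{Bl}. Ideals are proper and contain the finite sets, and mad families are infinite. We write $X\perp\cX$ if $X$ has finite intersection with every member of $\cX$. For $S\subseteq\w$, let $S^0=S$ and $S^1=\w\setminus S$. The Franklin space $\cF(\cA)=\w\cup\cA\cup\{\infty\}$ is the one point compactification of the Isbell--Mr\'owka space of $\cA$. A family is \emph{block-splitting} if for every partition of $\w$ into finite intervals, one of its members contains infinitely many of the intervals and is disjoint from infinitely many. The least size of such a family is $\max\{\fb,\fs\}$ \cite{KW}.

\begin{mydef}
A \emph{tree} is a set $B\subseteq\w$ with a partial order isomorphic to $2^{<\w}$. We write $B=\{b_s:s\in2^{<\w}\}$, and call the sets $B_s=\{b_t:t\supseteq s\}$ its \emph{cones}. A \emph{subtree} $C\leq B$ is a subset that is a tree in the induced order. A set $X\subseteq\w$ is \emph{cofinal} in $B$ if it meets every cone, and \emph{small} in $B$ if it contains no subtree.
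\end{mydef}

The set $[B]$ of branches of $B$ is a Cantor space. If $C\leq B$, we identify $[C]$ with a closed subset of $[B]$. An infinite $X\subseteq B$ \emph{converges} to $x\in[B]$ if it is almost contained in each cone whose root lies on $x$. Every infinite subset of $B$ has a convergent infinite subset. We will use the following facts freely.
\begin{itemize}
\item A cofinal set contains a subtree. Hence $X$ is small if and only if every subtree has a cone disjoint from $X$, and the small sets form an ideal.
\item A small set $X$ has infinite intersection with only countably many branches. Otherwise, consider the points of $X$ lying on uncountably many such branches. Each of them has two incomparable extensions of the same kind, so $X$ contains a subtree.
\item Every Cantor subset of $[B]$ is $[C]$ for some $C\leq B$. As a Cantor set can be partitioned into $\fc$ Cantor sets, any fewer than $\fc$ branches can be discarded by passing to a subtree.
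\item Any two subtrees of $B$ have cones with incomparable roots. Suppose that $C^s\leq B$ for $s\in2^{<\w}$, and that $C^{s0},C^{s1}\leq C^s$ have incomparable roots. Then the roots form a subtree $C$ with $C_s\subseteq C^s$. We call it the \emph{fusion} of the $C^s$.
\end{itemize}

The next characterization is known. We include the short proof.

\begin{proposition}[\cite{H,BY}]\label{char}
An ideal $\cI$ is Sacks indestructible if and only if every tree has a subtree in $\cI$. In particular, an infinite almost disjoint family is a Sacks indestructible mad family if and only if every tree has a subtree contained in one of its members.
\end{proposition}

\begin{proof}
If all members of $\cI$ are small in $B$, each has infinite intersection with only countably many branches. By absoluteness, any new branch is almost disjoint from all of them.

Conversely, let $p$ force that $\dot X\subseteq\w$ is infinite. Build a fusion scheme of conditions $p_s\leq p$, for $s\in 2^{<\w}$, and distinct numbers $b_s$ with $p_s\Vdash b_s\in\dot X$. Let $I=\{b_s:s\in D\}\in\cI$ be a subtree. The reals that belong to $[p_s]$ for infinitely many $s\in D$ form a perfect set, which forces that $I\cap\dot X$ is infinite.
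\end{proof}

Every tree has two disjoint subtrees, so maximal ideals are Sacks indestructible. Thus the first conclusion of Theorem \ref{main} follows from the second.

\begin{proposition}\label{franklin}
A mad family $\cA$ is Sacks indestructible if and only if $\cF(\cA)$ is perfectly sequentially compact.
\end{proposition}

\begin{proof}
Let $\cA$ be Sacks indestructible, $B$ a tree and $f:B\to\cF(\cA)$. If $f$ is constant on no subtree, then it is one-to-one on a cofinal set. So we may assume that it is one-to-one with range in $\cA$ or in $\w$. In the first case $f$ converges to $\infty$. In the second, it converges on a subtree to a member of $\cA$.

Conversely, let $B$ be a tree, and take $C\leq B$ on which the inclusion into $\cF(\cA)$ extends continuously. The image of $[C]$ is scattered, so the extension is constant on the branches of some cone. That cone is a convergent sequence in $\cF(\cA)$. By maximality its limit is not $\infty$, so the cone is almost contained in a member of $\cA$.
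\end{proof}

Fix an unbounded $\leq^*$-increasing sequence $\langle f_\eta:\eta<\fb\rangle$ of increasing functions. Recall that it is unbounded on every infinite subset of $\w$. Given a sequence $\bar c=\langle c_n:n\in\w\rangle$ of disjoint subsets of $\w$, let
\[R_\eta(\bar c)=\bigcup_{n\in\w}\big(c_n\cap f_\eta(n)\big).\]
These sets are $\subseteq^*$-increasing in $\eta$. Say that $Z$ is \emph{$\bar c$-large} if $Z\cap c_n$ is infinite for infinitely many $n$. In that case $Z\setminus R_\eta(\bar c)$ is $\bar c$-large for every $\eta$, and $Z\cap R_\eta(\bar c)$ is infinite for all sufficiently large $\eta$. The following lemma is a version of a classical argument (see \cite{BDS}).

\begin{lemma}\label{codes}
Given $\bar c$, there is a set $\Gamma$ of decreasing sequences $z=\langle z_j:j\in\w\rangle$ of subsets of $\w$ such that:
\begin{enumerate}
\item no infinite set is a pseudointersection of two different members of $\Gamma$;
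\item for every countable family $\mathcal{Z}$ of $\bar c$-large sets, there are $\fc$ many $z\in\Gamma$ such that $z_j\cap Z$ is infinite for all $j\in\w$ and $Z\in\mathcal{Z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of $\eta<\fb$ of cofinality $\w$, and for each of them fix an increasing cofinal sequence $\langle\eta_n:n\in\w\rangle$. Define $\bar c^{\,t}$ for $t\in\Lambda^{<\w}$ as follows. Let $\bar c^{\,\emptyset}=\bar c$, and let $\bar c^{\,t\eta}$ be the disjointification of
\[\langle R_\eta(\bar c^{\,t})\cap R_{\eta_n}(\bar c^{\,t}):n\in\w\rangle.\]
For $y\in\Lambda^\w$ put $z^y_j=\bigcup_nc^{y\rest j}_n$, and let $\Gamma=\{z^y:y\in\Lambda^\w\}$.

Suppose that $y\rest j=y'\rest j=t$ and $y(j)<y'(j)$. Then $z^y_{j+1}\subseteq R_{y(j)}(\bar c^{\,t})$ is almost covered by finitely many terms of $\bar c^{\,y'\rest(j+1)}$. Each of these terms has finite intersection with $z^{y'}_{j+2}$. This gives (1).

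Suppose that $Z$ is $\bar c^{\,t}$-large. For every $\eta'<\fb$ there is $\eta''$ such that $Z\cap R_{\eta''}(\bar c^{\,t})\setminus R_{\eta'}(\bar c^{\,t})$ is infinite. So $Z$ is $\bar c^{\,t\eta}$-large for all $\eta\in\Lambda$ in a club. Intersecting countably many clubs at each node, we get $\fc$ many $y$ as required in (2).
\end{proof}

\section{Avoiding small sets}

\begin{mydef}
A family $\cX$ is \emph{avoidable} in a tree $B$ if for every $C\leq B$ there is $D\leq C$ with $D\perp\cX$.
\end{mydef}

The members of an avoidable family are small. We collect some partial converses.

\begin{lemma}\label{avoid}
Let $B$ be a tree and let $\cX$ be a family of sets that are small in $B$.
\begin{enumerate}
\item If $|\cX|<\fb$, every cofinal $E\subseteq B$ has a cofinal subset $E'\perp\cX$. Consequently, $\cX$ is avoidable.
\item If $|\cX|<\covM$, then $\cX$ is avoidable.
\item A countable union of avoidable families is avoidable.
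\end{enumerate}
\end{lemma}

\begin{proof}
(1) Enumerate the cones. Through the $j$-th cone there are $\fc$ branches that have infinite intersection with $E$, so we can choose one of them, $x_j$, with $x_j\perp\cX$. Let $h$ dominate the functions $j\mapsto\sup(x_j\cap X)$ for $X\in\cX$. Pick $e_j\in x_j\cap E$ in the $j$-th cone with $e_j>h(j)$, and let $E'=\{e_j:j\in\w\}$.

(2) Given $C\leq B$, consider the countable poset of order embeddings $2^{\leq n}\to C$. For each $X\in\cX$, the embeddings whose top nodes have cones disjoint from $X$ are dense. A sufficiently generic filter gives the desired subtree.

(3) Given avoidable families $\cX_n$, take a fusion with $C^s\perp\cX_{|s|}$.
\end{proof}

Say that $X\subseteq\w$ is \emph{$\xi$-sparse} if $f_\xi(m)<n$ for all $m<n$ in $X$. Every tree has a cofinal $\xi$-sparse subset, and hence a $\xi$-sparse subtree.

\begin{lemma}\label{sparse}
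Assume $\fb<\fs$. For $\xi<\fb$, let $\cX_\xi$ be a family of fewer than $\fb$ sets that are $\xi$-sparse and small in $B$. Then $\bigcup_{\xi<\fb}\cX_\xi$ is avoidable in $B$.
\end{lemma}

\begin{proof}
Fix $C\leq B$ and enumerate its cones. Using Lemma \ref{avoid}(1), choose ordinals $\xi_0<\xi_1<\cdots<\fb$ and cofinal subsets $E_0\supseteq E_1\supseteq\cdots$ of $C$ such that:
\begin{itemize}
\item $E_k\perp\bigcup_{\eta<\xi_k}\cX_\eta$;
\item for infinitely many $m$, the set $E_k\cap[m,f_{\xi_{k+1}}(m)]$ contains $k+1$ disjoint sets, each meeting the first $k$ cones.
\end{itemize}
Let $\xi=\sup_k\xi_k$. For every $k$ choose $m_k\geq k$ and disjoint sets $F_{k,0},\dots,F_{k,k}\subseteq E_k\cap[m_k,f_\xi(m_k)]$, each meeting the first $k$ cones.

Let $X\in\cX_\eta$ with $\eta\geq\xi$. For large $k$, the set $X$ has at most one point in $[m_k,f_\xi(m_k)]$. So there is $g_X(k)\leq k$ such that $X\cap F_{k,i}=\emptyset$ for all $i\neq g_X(k)$. There are at most $\fb<\fs$ such sets $X$, so there is an infinite $L\subseteq\w$ along which all the sequences $g_X(k)/k$ converge. Pick $r\in(0,1)$ different from all their limits, and put
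\[E=\bigcup_{k\in L}F_{k,\lfloor rk\rfloor}.\]
Then $E$ is cofinal in $C$, and $E\perp\cX_\eta$ for $\eta\geq\xi$. The same holds for $\eta<\xi$, because $E\subseteq^*E_k$ for every $k$.
\end{proof}

We also need a form of splitting for trees. A set $S$ \emph{cuts} $C$ if there is a branch $x\in[C]$ such that neither $S^0$ nor $S^1$ is small in any cone of $C$ along $x$. If $S$ does not cut $C$, then by compactness there is $n$ such that in each cone $C_s$ with $|s|=n$, one of $S^0,S^1$ is small. In this case $S$ cuts no subtree of $C$.

\begin{lemma}\label{cut}
\begin{enumerate}
\item Suppose that $\epsilon<\fb$ and that none of the sets $S_\beta$, $\beta<\epsilon$, cuts $C$. Then there are $D\leq C$ and $h:[D]\to2^\epsilon$, continuous in each coordinate, such that every subset of $D$ converging to $x$ is almost contained in $S_\beta^{h(x)(\beta)}$ for all $\beta<\epsilon$.
\item There is a family $\{S_\beta:\beta<\fs\}$ such that every tree is cut by one of its members.
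\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{avoid}(1), take $D\leq C$ almost disjoint from all small sets of the form $C_s\cap S_\beta^i$. Let $h(x)(\beta)=i$ if $S_\beta^{1-i}$ is small in some cone of $C$ along $x$.

(2) If $\fs<\fb$, any splitting family works, because a branch of the tree $D$ in (1) is split by no $S_\beta$. If $\fs\geq\fb$, take a block-splitting family. Given a tree, consider an interval partition whose $n$-th interval meets the first $n$ cones. A set that block-splits it is cofinal and has cofinal complement.
\end{proof}

We fix a family $\{S_\beta:\beta<\fs\}$ as in (2) for the rest of the paper.

\section{A base matrix for perfect sets}

In this section, a \emph{perfect set} is a homeomorphic copy of $2^\w$. Two perfect sets are \emph{compatible} if their intersection is uncountable, and antichains are understood in this sense. Until Corollary \ref{metric} we work inside $2^\w$. We will use the following result.

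\begin{theorem}[Simon \cite{Si}]\label{simon}
There is a family of $\fb$ maximal antichains such that every perfect set is compatible with $\fc$ members of one of them.
\end{theorem}

We need the antichains to be related to each other, somewhat like the levels of the base matrix of Balcar, Pelant and Simon \cite{BPS}. Since Sacks forcing adds reals, we cannot ask that each antichain refine all the earlier ones. The next theorem provides a substitute. For related matrices of perfect sets, see \cite{JMS}.

\begin{theorem}\label{matrix}
There are a cardinal $\lambda\leq\fb$ and maximal antichains $\cW_\xi$, $\xi<\lambda$, such that:
\begin{enumerate}[label=(\roman*)]
\item if $\eta<\xi$, each member of $\cW_\xi$ is compatible with only countably many members of $\cW_\eta$;
\item every perfect set is compatible with $\fc$ members of some $\cW_\xi$.
\end{enumerate}
\end{theorem}

Call a perfect set \emph{wide} for an antichain if it is compatible with uncountably many of its members. The key observation is that an injective labeling of a maximal antichain cannot be uniformly continuous on a wide set.

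\begin{lemma}\label{labels}
Let $\cV$ be a maximal antichain, $\ell:\cV\to2^\w$ one-to-one and $Q$ wide for $\cV$. There is $i\in\w$ such that for every $k$ there are $t\in2^k$ and $V_0,V_1\in\cV$, both compatible with $Q\cap[t]$, with $\ell(V_0)(i)\neq\ell(V_1)(i)$.
\end{lemma}

\begin{proof}
Otherwise, for each $i$ fix $k_i$ witnessing the failure. For $x\in Q$, let $g(x)(i)$ be the common value of $\ell(V)(i)$ for the members $V$ compatible with $Q\cap[x\rest k_i]$. Then $g:Q\to2^\w$ is continuous, and it equals $\ell(V)$ on the perfect kernel of $V\cap Q$. Its range is uncountable, so $g$ is one-to-one on a perfect subset of $Q$. That subset is compatible with no member of $\cV$, contradicting maximality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{matrix}]
Let $\lambda$ be the least size of a family of maximal antichains such that every perfect set is wide for one of them. By Theorem \ref{simon}, $\lambda\leq\fb$. Given countably many maximal antichains, fusion yields a perfect set covered by finitely many members of each, so $\lambda>\w$. All perfect sets are homeomorphic. Hence, given fewer than $\lambda$ maximal antichains, the perfect sets that are wide for none of them are dense.

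It follows that any $\lambda$-sequence of maximal antichains can be refined, term by term, to a sequence satisfying (i). Refining does not decrease the number of members compatible with a given set. So it suffices to find $\lambda$ maximal antichains satisfying (ii).

Let $\langle\cV_\xi:\xi<\lambda\rangle$ witness the definition of $\lambda$ and satisfy (i). A set that is wide for $\cV_\eta$ is then wide for every $\cV_\xi$ with $\xi>\eta$. In particular, every cofinal subsequence is also a witness, and $\lambda$ is regular. Fix injections $\ell_\xi:\cV_\xi\to2^\w$. Identify $\w\times\w$ with $\w$, and let $\Gamma$ be given by Lemma \ref{codes} for the columns $c_m=\{m\}\times\w$.

Let $\delta<\lambda$ have cofinality $\w$. We define a maximal antichain $\cU_\delta$. Fix a countable cofinal $L\subseteq\delta$ and an enumeration $L\times\w=\{(\xi_m,i_m):m\in\w\}$. A perfect set \emph{decides} $m$ if it is contained in some $V\in\cV_{\xi_m}$, and the decided value is $\ell_{\xi_m}(V)(i_m)$. A pair $(Q_0,Q_1)$ of perfect sets has \emph{type} $(m,k)$ if:
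\begin{itemize}
\item both sets decide every $m'\leq m$, with equal values for $m'<m$ and different values for $m$;
\item any $x\in Q_0$ and $y\in Q_1$ differ for the first time at $k$.
\end{itemize}
A pair has at most one type, and the type is preserved when we pass to perfect subsets. Let $Z(Q)$ be the set of types of pairs of perfect subsets of $Q$.

Say that $Q$ has \emph{code} $z\in\Gamma$ if $Z(Q)$ is a pseudointersection of $z$ and $Z(Q')$ is infinite for every perfect $Q'\subseteq Q$. Codes are inherited by perfect subsets, and sets with different codes are incompatible. Let $\cU_\delta$ be a maximal antichain consisting of sets that either have a code or have no subset with a code. If $P$ has subsets with $\fc$ different codes, then it is compatible with $\fc$ members of $\cU_\delta$. We show that for every perfect $P$ this happens for some $\delta$.

For a large regular $\chi$, take $N\prec H(\chi)$ containing $P$ and $\langle\cV_\xi,\ell_\xi:\xi<\lambda\rangle$, such that $\delta=N\cap\lambda$ is an ordinal of cofinality $\w$. We use the notions defined above for this $\delta$. Each statement ``$Q$ decides $m$'' or ``$(Q_0,Q_1)$ has type $(m,k)$'' involves finitely many parameters, all of which are in $N$.

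\begin{claim}
$Z(Q)$ is $\bar c$-large for every perfect $Q\in N$.
\end{claim}

\begin{proof}
Given $m_0$, take a perfect $Q'\subseteq Q$ in $N$ that decides all $m<m_0$. By elementarity, $Q'$ is wide for some $\cV_\xi$ with $\xi<\delta$, and we may take $\xi\in L$. Let $i$ be given by Lemma \ref{labels}, say $(\xi,i)=(\xi_{m_1},i_{m_1})$. For every $k_0$ there are perfect $Q_0,Q_1\subseteq Q'$, lying in a single set $[t]$ with $|t|=k_0$, that decide $m_1$ differently. Shrinking them, we get a pair of some type $(m,k)$ with $m_0\leq m\leq m_1$ and $k\geq k_0$. So $Z(Q)\cap c_m$ is infinite for some $m\in[m_0,m_1]$.
\end{proof}

Choose a countable family $\cQ\subseteq N$ of perfect sets, with $P\in\cQ$, such that for every $Q\in\cQ$ each type in $Z(Q)$ is realized by two subsets of $Q$ from $\cQ$. There are $\fc$ many $z\in\Gamma$ such that $z_j\cap Z(Q)$ is infinite for all $j$ and all $Q\in\cQ$. Fix one of them.

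Let $Q_\emptyset=P$, and recursively choose $Q_{s0},Q_{s1}\subseteq Q_s$ in $\cQ$ forming a pair of type $e_s\in z_{|s|}$, with all the $e_s$ distinct. Then $Q=\bigcap_n\bigcup_{|s|=n}Q_s$ is perfect. Any two disjoint perfect subsets of $Q$ have nonempty relatively clopen pieces, one inside $Q_{s0}$ and the other inside $Q_{s1}$, for some $s$. So $Z(Q)\subseteq\{e_s:s\in2^{<\w}\}$, which is a pseudointersection of $z$. Also, every perfect $Q'\subseteq Q$ meets both $Q_{s0}$ and $Q_{s1}$ for infinitely many $s$, so $Z(Q')$ is infinite. Thus $Q\subseteq P$ has code $z$. The antichains $\cU_\delta$ therefore satisfy (ii).
\end{proof}

\begin{corollary}\label{metric}
Theorem \ref{matrix} holds for the perfect subsets of any metrizable space.
\end{corollary}

\begin{proof}
Take a maximal antichain of perfect subsets of the space, and place a copy of the matrix inside each of its members.
\end{proof}

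\section{Attaching trees to perfect sets of nodes}

We now describe the part of the construction that is common to both cases.

\begin{mydef}
A \emph{system} assigns to each node $\sigma\in2^{<\fs}$ a set $T_\sigma\subseteq\w$ and a family $\cE_\sigma\subseteq\cP(\w)$. For $\tau\in2^{\leq\fs}$ of length $|\tau|$, let
\[\cX_\tau=\big\{T_{\tau\rest\beta}^{1-\tau(\beta)}:\beta<|\tau|\big\}\cup\bigcup_{\beta<|\tau|}\cE_{\tau\rest\beta}.\]
An infinite set $X$ \emph{follows} $\tau$ if $X\perp\cX_\tau$.
\end{mydef}

Any two nodes followed by the same set are comparable. For $\delta<\fs$ of cofinality $\w$, give $2^\delta$ the topology generated by proper initial segments. It is metrizable, and we fix a matrix $\langle\cW^\delta_\xi:\xi<\lambda\rangle$ for it by Corollary \ref{metric}.

\begin{mydef}
A tree $C$ is \emph{spread at level $\delta$} if there is a continuous injection $x\mapsto\tau_x$ of $[C]$ into $2^\delta$ such that every subset of $C$ converging to $x$ follows $\tau_x$. We denote its range by $K(C)$ and identify $[C]$ with $K(C)$.
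\end{mydef}

Subtrees of $C$ are then spread at the same level. By compactness, $\{\tau\rest\gamma:\tau\in K(C)\}$ is finite for every $\gamma<\delta$.

\begin{lemma}\label{spread}
Suppose that a system and a tree $B$ satisfy the following:
\begin{enumerate}[label=(\alph*)]
\item every $\cE_\sigma$ is avoidable in $B$;
\item if $C\leq B$, $\tau\in2^{<\fs}$ and all members of $\cX_\tau$ are small in $C$, then $\cX_\tau$ is avoidable in $C$;
\item for every $\tau\in2^\fs$, each $S_\nu$ occurs among the sets $T_{\tau\rest\beta}$.
\end{enumerate}
Then $B$ has a spread subtree.
\end{lemma}

\begin{proof}
By (c), if $\tau\in 2^\fs$, there is no tree in which all members of $\cX_\tau$ are small. So there is a least $\theta\leq\fs$ such that the subtrees following a node of length $\theta$ are not dense below $B$. By (a), and because the small sets form an ideal, $\theta$ is a limit ordinal. Shrinking $B$, we may assume that no subtree follows a node of length $\theta$.

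We claim that every $C\leq B$ has two subtrees following different nodes of the same length below $\theta$. If not, then for each $\gamma<\theta$ exactly one node of length $\gamma$ is followed by subtrees of $C$, and these subtrees are dense below $C$. The union $\tau$ of these nodes has length $\theta$, and all members of $\cX_\tau$ are small in $C$. Hence $\theta<\fs$. By (b), some subtree follows $\tau$, which is a contradiction.

Using the claim and the minimality of $\theta$, choose $\delta_0<\delta_1<\cdots<\theta$ and a fusion scheme $\langle C^s:s\in2^{<\w}\rangle$ in which the trees $C^s$ with $|s|=n$ follow pairwise different nodes $\tau_s$ of length $\delta_n$. As $\fs$ has uncountable cofinality, $\delta=\sup_n\delta_n<\fs$. The fusion is spread at level $\delta$ by the map $x\mapsto\bigcup_n\tau_{x\rest n}$.
\end{proof}

A \emph{label} for a tree $A$ spread at level $\delta_A$ is a triple $(\delta_A,\xi_A,W_A)$ with $K(A)\subseteq W_A\in\cW^{\delta_A}_{\xi_A}$. A \emph{labeled family} is an almost disjoint family of spread trees with pairwise different labels.

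\begin{lemma}\label{step}
Let $\cA$ be a labeled family of size less than $\fc$. Let $C$ be spread at level $\delta$, and suppose that all members of $\cA$ are small in $C$. Then there is $D\leq C$, with a label $(\delta,\xi,W)$ not used in $\cA$, such that:
\begin{enumerate}
\item $D\cap A$ is finite for every $A\in\cA$ with $\delta_A\geq\delta$;
\item no member of $K(D)$ is a proper initial segment of a member of $K(A)$, for any $A\in\cA$;
\item $K(D)$ meets $K(A)$ for fewer than $\fb$ many $A\in\cA$, and all of these have $\xi_A<\xi$.
\end{enumerate}
These properties pass to subtrees of $D$.
\end{lemma}

\begin{proof}
Take $\xi$ such that $K(C)$ is compatible with $\fc$ members of $\cW^\delta_\xi$. If $\delta_A=\delta$ and $\xi_A\geq\xi$, then $W_A$ is compatible with only countably many of them. So we can choose one, $W$, that is incompatible with all such $W_A$. Shrink $C$ so that $K(C)\subseteq W$, and put
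\[\cB=\{A\in\cA:\delta_A=\delta\text{ and $W_A$ is compatible with }W\}.\]
Members of $\cB$ have $\xi_A<\xi$. Since labels are distinct, $|\cB|\leq|\xi|\cdot\aleph_0<\fb$.

If $\delta_A=\delta$ and $A\notin\cB$, discard the countable set $K(A)\cap K(C)$. If $\delta_A>\delta$, discard the finite set $\{\tau\rest\delta:\tau\in K(A)\}$. Altogether we have discarded fewer than $\fc$ branches. Take a subtree $D$ without them and, by Lemma \ref{avoid}(1), with $D\perp\cB$. Then (2) and (3) hold.

For (1), suppose that $\delta_A\geq\delta$ and $D\cap A$ is infinite. Some infinite subset of $D\cap A$ converges in both trees, so it follows a member of $K(D)$ and a member of $K(A)$. These two nodes are comparable, which is possible only if $A\in\cB$. But $D\perp\cB$.
\end{proof}

Both constructions below run as follows. Fix a Sacks indestructible ideal $\cI$ and enumerate all trees as $\{B^\alpha:\alpha<\fc\}$. We build a continuous increasing sequence of labeled families $\cA_\alpha\subseteq\cI$, starting from the empty one. If some member of $\cA_\alpha$ is not small in $B^\alpha$, we add nothing. Otherwise we take $B\leq B^\alpha$ with $B\in\cI$, and add one subtree of $B$.

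At the end, every tree has a subtree contained in a member of $\bigcup_\alpha\cA_\alpha$. This family is infinite because $\cI$ is proper, so it is a Sacks indestructible mad family by Proposition \ref{char}. It only remains to explain how to choose the subtree of $B$.

\section{Sacks indestructible families from $\fs\leq\fb$}\label{sectionsb}

In this section we assume $\fs\leq\fb$ and use the system $T_\sigma=S_{|\sigma|}$, $\cE_\sigma=\emptyset$. By Lemma \ref{avoid}(1), it satisfies the hypotheses of Lemma \ref{spread} for every tree.

A \emph{limit map} for a tree $A$ is a function $h:[A]\to2^\epsilon$, with $\epsilon<\fs$, that is continuous in each coordinate and such that every subset of $A$ converging to $x$ follows $h(x)$. We will use limit maps to tell apart the trees that are attached to the same node.

\begin{lemma}\label{different}
Let $C$ be a tree. Let $\cH$ be a family of fewer than $\fb$ coordinatewise continuous functions, each from a closed subset of $[C]$ into some $2^\epsilon$. Then some $A\leq C$ has a limit map $h_A$ such that $h_A(x)\neq h(x)$ for all $h\in\cH$ and all $x\in[A]\cap\operatorname{dom}(h)$.
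\end{lemma}

\begin{proof}
Let $\theta\leq\fs$ be least such that the subtrees cut by no $S_\beta$ with $\beta<\theta$ are not dense below $C$. It is a limit ordinal. Shrinking $C$, assume that every subtree is cut by some $S_\beta$ with $\beta<\theta$.

Take a countable $N\prec H(\chi)$ containing $C$, $\theta$ and $\langle S_\beta:\beta<\fs\rangle$. Write $N\cap\theta=\{\gamma_m:m\in\w\}$, and let $\epsilon=\sup(N\cap\theta)<\fs$. Our map $h_A$ will take values in $2^\epsilon$, so we may assume that all members of $\cH$ do too. For $h\in\cH$, choose $k_h(m)$ such that $h(x)(\gamma_m)$ depends only on the first $k_h(m)$ levels of the branch $x$ of $C$. Let $k\in\w^\w$ dominate all the $k_h$.

We build a fusion scheme of trees $D^s\in N$, starting with $D^\emptyset=C$. Given $D^s$ with $|s|=n$, take a subtree in $N$ that is cut by no $S_\beta$ with $\beta\leq\max\{\gamma_0,\dots,\gamma_n\}$. By elementarity it is cut by some $S_{\gamma_m}$, and necessarily $m>n$. Put $m(s)=m$. This subtree has a cone, contained in some $C_t$ with $|t|=k(m)$, in which neither $S^0_{\gamma_m}$ nor $S^1_{\gamma_m}$ is small. Inside that cone choose subtrees $D^{si}\subseteq S^i_{\gamma_m}$ in $N$, for $i\in2$, with incomparable roots.

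The fusion $D$ is cut by no $S_\beta$ with $\beta<\epsilon$. By Lemma \ref{cut}(1), some $A\leq D$ has a limit map $h_A:[A]\to2^\epsilon$.

Suppose that $x,y\in[A]$ split at the node $s$ of $D$. Then $h_A(x)$ and $h_A(y)$ differ at $\gamma_{m(s)}$, although $x$ and $y$ agree in $C$ up to level $k(m(s))$. If $h\in\cH$ and $|s|$ is large enough, then $k(m(s))\geq k_h(m(s))$, so $h$ cannot agree with $h_A$ at both $x$ and $y$. Hence each $h\in\cH$ agrees with $h_A$ at only finitely many branches. We finish by discarding all these branches.
\end{proof}

\begin{theorem}\label{thmsb}
$(\fs\leq\fb)$ Every Sacks indestructible ideal contains a Sacks indestructible mad family.
\end{theorem}

\begin{proof}
Along with each tree $A$ of the family we choose a limit map $h_A:K(A)\to2^{\epsilon_A}$ so that:
\begin{itemize}
\item[$(*)$] if $A\neq A'$ and $\sigma\in K(A)\cap K(A')$, then $h_A(\sigma)\neq h_{A'}(\sigma)$.
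\end{itemize}
Suppose that all members of $\cA_\alpha$ are small in $B$. Apply Lemma \ref{spread} and then Lemma \ref{step} to obtain $D\leq B$, spread at some level $\delta$. We must deal with the sets $A\in\cA_\alpha$ with $\delta_A<\delta$.

For each such $A$, only finitely many $\sigma\in K(A)$ are initial segments of members of $K(D)$. If $\epsilon_A\geq\delta$, discard from $K(D)$ the nodes $h_A(\sigma)\rest\delta$ for these $\sigma$. This removes fewer than $\fc$ branches, and we keep the name $D$ for the resulting subtree.

Suppose now that $\delta_A<\delta$ and $A\cap D$ is infinite. Take an infinite subset of $A\cap D$ that converges in $A$ to some $\sigma\in K(A)$ and in $D$ to some $\tau\in K(D)$. It follows $\sigma$, $h_A(\sigma)$ and $\tau$. By the previous paragraph, both $\sigma$ and $h_A(\sigma)$ are proper initial segments of $\tau$. The members of $K(D)$ have at most $|\delta|$ proper initial segments in total, and by $(*)$ the pair $(\sigma,h_A(\sigma))$ determines $A$. So there are at most $|\delta|<\fb$ such sets $A$. By Lemma \ref{avoid}(1), we can shrink $D$ so that $D\perp\cA_\alpha$.

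Finally, by Lemma \ref{step}(3), fewer than $\fb$ of the maps $h_A\rest(K(A)\cap K(D))$ are nonempty. Lemma \ref{different} gives a subtree of $D$ and a limit map for it that preserve $(*)$. We add this subtree to $\cA_\alpha$.
\end{proof}

\section{Sacks indestructible families from $\fb<\fs$}\label{sectionbs}

When $\fb<\fs$, the trees attached to a single node can be handled by Lemma \ref{sparse}. The problem is now condition (b) of Lemma \ref{spread}, since nodes may have length $\fb$ or more. As in \cite{Sh}, we insert additional partitions that anticipate countable sets of levels. The bookkeeping is provided by the next lemma, which is a variant of the usual constructions of Davies trees (see \cite{SS}). Note that $(\mathsf{H})$ implies, by induction, that $\cof([\kappa]^\w)=\kappa$ for every cardinal $\kappa\leq\fs$ of uncountable cofinality.

\begin{lemma}\label{davies}
Assume $(\mathsf{H})$. There are countable sets $u_\nu\subseteq\nu+1$, for $\nu<\fs$, such that every $\gamma<\fs$ is a union of countably many sets $Y$ with the following property: each countable subset of $Y$ is contained in $u_\nu$ for some $\nu<\gamma$.
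\end{lemma}

\begin{proof}
Call $\gamma$ \emph{good} if it is such a union. A supremum of countably many good ordinals is good. Let $u_n=n+1$ for $n\in\w$.

Suppose that the sequence is defined below an infinite cardinal $\mu<\fs$ and that all $\gamma\leq\mu$ are good. For $0<\zeta<\mu^+$ we will specify a family $\cP_\zeta=\{p_{\zeta,\nu}:\nu<\mu\}$ of countable subsets of the ordinal $\mu\cdot\zeta$, and put
\[u_{\mu\cdot\zeta+\nu}=\{\mu\cdot\zeta+\rho:\rho\in u_\nu\}\cup p_{\zeta,\nu}.\]
If $\mu\cdot\zeta$ is good, then so is every ordinal in $(\mu\cdot\zeta,\mu\cdot\zeta+\mu]$. So we only have to take care of $\mu\cdot\zeta$ for $\zeta\leq\mu^+$ of uncountable cofinality.

First distribute a cofinal subfamily of $[\mu^+]^\w$ of size $\mu^+$ among the $\cP_\zeta$, at most one set to each. This makes $\mu^+$ good. It also takes care of the limit cardinals of uncountable cofinality that are reached later in the recursion.

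If $\cof([\mu]^\w)\leq\mu$, include in each $\cP_\zeta$ a cofinal subfamily of $[\mu\cdot\zeta]^\w$, and we are done. Otherwise $\mu=\sup_n\mu_n$ with $\mu_n<\mu$, and $\mu$ is singular. Take a $\square_\mu$-sequence $\langle C_\zeta\rangle$ whose clubs have order type less than $\mu$. Write each $\mu\cdot\zeta$ as a union of sets $X_{\zeta,n}$ of size at most $\mu_n$, and for limit $\zeta<\mu^+$ let
\[Y_{\zeta,n}=\bigcup_{\zeta'\in C_\zeta}X_{\zeta',n}.\]
These sets have size less than $\mu$ and cover $\mu\cdot\zeta$. For each $n$, include in $\cP_\zeta$ a cofinal family of countable subsets of $Y_{\zeta,n}$. If $\zeta$ has uncountable cofinality, every countable subset of $Y_{\zeta,n}$ is contained in $Y_{\zeta',n}$ for some limit point $\zeta'<\zeta$ of $C_\zeta$. So $\mu\cdot\zeta$ is good.
\end{proof}

\begin{theorem}\label{thmbs}
Assume $\fb<\fs$, and either $(\mathsf{H})$ or $\fs\leq\covM$. Then every Sacks indestructible ideal contains a Sacks indestructible mad family.
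\end{theorem}

\begin{proof}
This time the system depends on the stage of the recursion. At stage $\alpha$, let
\[\cE_\sigma=\{A\in\cA_\alpha:\sigma\in K(A)\}.\]
We maintain the following:
\begin{enumerate}
\item $\cA_\alpha$ is a labeled family for the current system, with the same maps $x\mapsto\tau_x$ and labels as when its members were added;
\item each $A\in\cA_\alpha$ is $\xi_A$-sparse;
\item for each $\sigma$, different members $A$ of $\cE_\sigma$ have different $\xi_A$.
\end{enumerate}
For $\beta<|\tau|$, put $J_\tau(\beta,0)=T_{\tau\rest\beta}^{1-\tau(\beta)}$. Let $J_\tau(\beta,1+\xi)$ be the member $A$ of $\cE_{\tau\rest\beta}$ with $\xi_A=\xi$, or $\emptyset$ if there is none. Thus $J_\tau$ is defined on $|\tau|\times\fb$ and lists $\cX_\tau$, possibly together with $\emptyset$.

\medskip
\noindent\textbf{The sets $T_\sigma$.} If $\fs\leq\covM$, simply let $T_\sigma=S_{|\sigma|}$.

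Otherwise $(\mathsf{H})$ holds. Take $\langle u_\nu:\nu<\fs\rangle$ from Lemma \ref{davies}, and divide $\fs$ into the blocks $I_\nu=[\fb\cdot\nu,\fb\cdot\nu+\fb)$. Before the recursion starts, choose for each $\nu$ a family of $\fb$ many $\w$-sequences whose ranges are cofinal among the countable subsets of
\[\Big(\bigcup_{\nu'\in u_\nu}I_{\nu'}\Big)\times\fb.\]
To each pair $(v,\eta)$, with $v$ in this family and $\eta<\fb$, assign its own level $\beta\in I_\nu\setminus\{\fb\cdot\nu\}$ such that the range of $v$ is contained in $\beta\times\fb$. This is possible because $\fb$ is regular and uncountable.

Define $T_\sigma$ by recursion on $|\sigma|$. If the level $|\sigma|$ is assigned to $(v,\eta)$, let $\bar c$ be the disjointification of $\langle J_\sigma(v(n)):n\in\w\rangle$ and put $T_\sigma=R_\eta(\bar c)$. If $|\sigma|\in I_\nu$ is not assigned, put $T_\sigma=S_\nu$.

In both cases, $\cX_\tau$ is determined by $\tau$ and by the families $\cE_\sigma$ for the proper initial segments $\sigma$ of $\tau$.

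\medskip
\noindent\textbf{The hypotheses of Lemma \ref{spread}.} Suppose that all members of $\cA_\alpha$ are small in $B$. Condition (a) follows from (2), (3) and Lemma \ref{sparse}, and condition (c) is clear. For (b), let $C\leq B$ and $\tau\in2^{<\fs}$ be such that all members of $\cX_\tau$ are small in $C$. Since $|\cX_\tau|<\fs$, the case $\fs\leq\covM$ follows from Lemma \ref{avoid}(2).

In the other case, write $|\tau|=\fb\cdot\gamma+\rho$ with $\rho<\fb$. The sets contributed by the last $\rho$ levels form an avoidable family by Lemmas \ref{avoid} and \ref{sparse}. By Lemma \ref{avoid}(3), it remains to show that
\[\cX=\{J_\tau(\beta,i):\nu\in Y,\ \beta\in I_\nu,\ i<\fb\}\]
is avoidable in $C$ whenever $Y\subseteq\gamma$ is as in Lemma \ref{davies}. We show that every $D\leq C$ has a cone almost disjoint from all members of $\cX$.

Suppose not. For each cone of $D$, choose a member of $\cX$ that has infinite intersection with it. By the property of $Y$, there are $\nu<\gamma$ and a sequence $v$ in the family chosen for $\nu$ such that all these sets occur in $\langle J_\tau(v(n)):n\in\w\rangle$. Let $\bar c$ be the disjointification of this sequence. Every cone of $D$ has infinite intersection with some $c_n$.

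In fact, every cone of $D$ is $\bar c$-large. Indeed, if a cone had infinite intersection only with terms among $c_0,\dots,c_n$, then the small set $c_0\cup\dots\cup c_n$ would be cofinal in that cone.

Consequently, for all large enough $\eta<\fb$, both $R_\eta(\bar c)$ and its complement are cofinal in $D$. Fix such an $\eta$, and let $\beta\in I_\nu$ be the level assigned to $(v,\eta)$. Then $\beta<|\tau|$ and $T_{\tau\rest\beta}=R_\eta(\bar c)$. So one of these two cofinal sets belongs to $\cX_\tau$, contradicting the assumption that its members are small. This proves (b).

\medskip
\noindent\textbf{The new tree.} Apply Lemma \ref{spread} and then Lemma \ref{step} to obtain $D\leq B$ with a label $(\delta,\xi,W)$. Shrink $D$ to be $\xi$-sparse.

Suppose that $A\in\cA_\alpha$, $\delta_A<\delta$ and $A\cap D$ is infinite. Some infinite $X\subseteq A\cap D$ follows a node $\sigma\in K(A)$ and a node $\tau\in K(D)$. Then $\sigma\subsetneq\tau$, so $A\in\cE_\sigma\subseteq\cX_\tau$. This contradicts $X\perp\cX_\tau$. Together with Lemma \ref{step}(1), we get $D\perp\cA_\alpha$. Let $\cA_{\alpha+1}=\cA_\alpha\cup\{D\}$.

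Condition (2) is preserved, and so is (3) by Lemma \ref{step}(3). The family $\cE_\sigma$ has changed only for $\sigma\in K(D)$. By Lemma \ref{step}(2), no such $\sigma$ is a proper initial segment of a node $\tau\in K(A)$ with $A\in\cA_{\alpha+1}$. So $\cX_\tau$ is unchanged for these $\tau$, and (1) is preserved. For the same reason, the families $\cE_\sigma$ below such a node never change afterwards, so (1) also holds at limit stages. This completes the recursion.
\end{proof}

Theorems \ref{thmsb} and \ref{thmbs} prove Theorem \ref{main}. In a model without Sacks indestructible mad families we must therefore have
\[\max\{\fb,\covM,\aleph_\w\}<\fs,\]
and $(\mathsf{H})$ must fail. The hypothesis $(\mathsf{H})$ was used only to verify condition (b) of Lemma \ref{spread}. Hence a positive answer to the first question below would solve Question \ref{problem} in $\mathsf{ZFC}$.

\begin{question}
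Is every family of fewer than $\fs$ small subsets of a tree avoidable?
\end{question}

\begin{question}
Does $\fs\leq\fb$ imply that there is a Miller indestructible mad family?
\end{question}

\end{document}
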